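\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ve}{\varepsilon}

\begin{document}

\title[A short proof for the relativistic Boltzmann equation]{A Short Proof of Global Well-posedness for the Relativistic Boltzmann Equation with Large Amplitude Data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Y. Wang's theorem on the global existence and uniqueness of mild solutions to the relativistic Boltzmann equation, in the whole space and on the torus, for data of large amplitude with small relative entropy and small $L^1_xL^\infty_p$-norm. The proof makes no use of the integral kernel of the linearized collision operator. It also covers the full range of cutoff hard and soft potentials, needs less decay in momentum, and gives a bound that is linear in the size of the data.
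\end{abstract}

\maketitle

\section{Introduction}

With all physical constants equal to one, the Cauchy problem for the relativistic Boltzmann equation reads
\begin{equation}\label{eq}
\partial_tF+\hat p\cdot\nabla_xF=Q(F,F),\qquad F|_{t=0}=F_0 .
\end{equation}
The unknown $F(t,x,p)$ is the density of particles at $x\in\Omega=\R^3$ or $\mathbb{T}^3$ with momentum $p\in\R^3$, energy $p_0=\sqrt{1+|p|^2}$ and velocity $\hat p=p/p_0$. A pair of momenta has the Lorentz invariants
\[
g=g(p,q)=\sqrt{2(p_0q_0-p\cdot q-1)},\qquad s=s(p,q)=g^2+4 .
\]
In a center-of-momentum frame the two momenta are $\pm\frac g2n$ with $n\in\mathbb{S}^2$. A collision turns them into $\pm\frac g2\omega$ with $\omega\in\mathbb{S}^2$, and the scattering angle is given by $\cos\theta=n\cdot\omega$. Let $p',q'$ be the outgoing momenta in the original frame, so that $p'+q'=p+q$ and $p_0'+q_0'=p_0+q_0$. Then
\[
Q(F,F)=\int_{\R^3\times\mathbb{S}^2}B\,[F(p')F(q')-F(p)F(q)]\,d\omega dq=:Q_+(F,F)-Q_-(F,F),
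\]
where
\[
B=\frac{g\sqrt s}{2p_0q_0}\,\sigma(g,\theta)
\]
and $\sigma\ge0$ is the scattering kernel.

The relativistic Maxwellian $J(p)=\frac1{4\pi}e^{-p_0}$ is a steady state. Measured from $J$, the conservation of mass, momentum and energy takes the form
\begin{equation}\label{cons}
\int_{\Omega\times\R^3}(1,p,p_0)\,[F(t)-J]\,dpdx=\int_{\Omega\times\R^3}(1,p,p_0)\,[F_0-J]\,dpdx,
\end{equation}
and the entropy inequality is
\begin{equation}\label{ent}
\E(F(t))\le \E(F_0),\qquad \E(F):=\int_{\Omega\times\R^3}J\,\Psi(F/J)\,dpdx,
\end{equation}
with $\Psi(u)=u\ln u-u+1\geq0$. Observe that
\[
J\Psi(F/J)=F\ln F-J\ln J+[\ln(4\pi)-1+p_0](F-J).
\]
Thus $\E$ is the functional used in \cite{Wang}, and, given \eqref{cons}, inequality \eqref{ent} says that $\int(F\ln F-J\ln J)\,dpdx$ never exceeds its initial value.

Local solutions of \eqref{eq} go back to Bichteler \cite{Bi}. Dudy\'nski and Ekiel-Je\.zewska treated the linearized problem \cite{DE1} and constructed renormalized solutions \cite{DE2}. For small perturbations of $J$ on the torus, unique global solutions were obtained by Glassey and Strauss \cite{GS} for hard potentials and by Strain \cite{St1} for soft potentials.

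For the Newtonian equation, Guo \cite{Guo} used the entropy inequality to obtain $L^\infty$ bounds. Duan, Huang, Wang and Yang \cite{DHWY} then reached data of large amplitude, by observing that velocity averages of the perturbation become small after a short time. Wang \cite{Wang} proved the relativistic counterpart of their result, and that theorem is our subject. Building on Wang's estimates, Nishimura \cite{Ni} considered all hard potentials. Outside the range of Wang's local theory, however, that work requires the momentum averages to be small from $t=0$ on. Both \cite{Wang} and \cite{Ni} rest on a case by case analysis of integral kernels given by Bessel functions, and on Vidav's iterated Duhamel formula \cite{Vi}. Our aim is a self-contained proof that needs neither.

To state the result, write $F=J+\sqrt Jf$, $F_0=J+\sqrt Jf_0$ and $w_\beta(p)=p_0^\beta$, and set
\[
\nu(p)=\int_{\R^3\times\mathbb{S}^2}BJ(q)\,d\omega dq,\qquad S(f)=J^{-\frac12}Q(F,F)+\nu f .
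\]
In the customary notation, $S(f)=Kf+\Gamma(f,f)$. We call $F$, or $f$, a \emph{mild solution} if $w_\beta f$ is essentially bounded on bounded time intervals and, almost everywhere,
\begin{equation}\label{mild}
f(t,x,p)=e^{-\nu(p)t}f_0(x-\hat pt,p)+\int_0^te^{-\nu(p)\tau}S(f)(t-\tau,x-\hat p\tau,p)\,d\tau .
\end{equation}
The scattering kernel is subject to the following hypothesis.

\medskip
\noindent{\bf H)} {\it There are $\gamma>-2$ and a function $\sigma_0$, positive on a set of positive measure, such that $0\le\sigma_0(\theta)\lesssim\sin^\gamma\theta$ and one of the following holds.

Soft potentials: for some $0<b<4$,
\[
\tfrac{g}{\sqrt s}\,g^{-b}\sigma_0(\theta)\lesssim\sigma(g,\theta)\lesssim g^{-b}\sigma_0(\theta).
\]
In this case we put $a=0$.

Hard potentials: for some $0\le a\le2+\gamma$ and $0\le b<4$,
\[
\tfrac{g}{\sqrt s}\,g^{a}\sigma_0(\theta)\lesssim\sigma(g,\theta)\lesssim(g^a+g^{-b})\sigma_0(\theta).
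\]}

\begin{theorem}[Global Existence]\label{main}
Let $\Omega=\R^3$ or $\mathbb{T}^3$, assume {\bf H)}, and fix $\beta>\frac a2$ and $\bar M\ge1$. There is $\epsilon_0>0$, depending only on $\beta$, $\bar M$ and the constants in {\bf H)}, with the following property. If $F_0\ge0$, $\|w_\beta f_0\|_{L^\infty}\le\bar M$ and
\begin{equation}\label{small}
\E(F_0)+\|f_0\|_{L^1_xL^\infty_p}\le\epsilon_0,
\end{equation}
then \eqref{eq} has a unique global mild solution. It satisfies $F\geq0$, \eqref{cons}, \eqref{ent} and
\begin{equation}\label{bound}
\|w_\beta f(t)\|_{L^\infty}\le2\bar M\qquad\text{for all }t\ge0 .
\end{equation}
If $f_0$ is continuous, then $f$ is continuous on $[0,\infty)\times\Omega\times\R^3$.
\end{theorem}

\begin{remark}
This contains \cite[Theorem 1.1]{Wang}, which gives the bound $C\bar M^2$ and requires, among other restrictions, $\beta>14$, $\gamma>-\frac43$, $a\le2$ and $b<2$. The values of $a,b,\gamma$ left open in \cite{Wang} are all covered by {\bf H)}. The decay rates on the torus are separate theorems of \cite{Wang}, and we do not discuss them.
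\end{remark}

Let us describe the proof. In the center-of-momentum frame all four particles have the same energy, so $g$ is the Euclidean distance between their momenta. This gives the classical formulas for the momentum transfer,
\begin{equation}\label{angle}
g(p,p')=g(q,q')=g\sin\tfrac\theta2,\qquad g(p,q')=g(q,p')=g\cos\tfrac\theta2 .
\end{equation}
We use them twice. For large $p$ they show that both outgoing particles are fast, unless $\sin\theta$ is small or $q$ is large. For bounded $p$, read in the rest frame of $p$, they show that the outgoing momenta cannot concentrate on sets of small measure. These two facts replace all kernel estimates. They yield one statement about the whole of $S(f)$, linear part included (Lemma \ref{key}):
\begin{center}
\it if $w_\beta f$ is bounded and $\int|F-J|\,dp$ is small, then $\sup_p\nu^{-1}w_\beta|S(f)|$ is small.
\end{center}
By the entropy inequality, $\int|F-J|\,dp$ is small outside a set of $x$ of small measure. Integrating \eqref{mild} in $p$ averages this set away, so that after a short time $\int|F-J|\,dp$ is small at every $x$. The same lemma then gives \eqref{bound}.

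The overall plan, in which a local solution is continued by means of the entropy and of small momentum averages, is due to \cite{Guo,DHWY,Wang}. The iteration in Section 3 is the standard one that is also used in \cite{Wang}. A fact close to our first use of \eqref{angle}, namely that a slow outgoing particle confines $\omega$ to two small caps, appears in the work of Hu, Liu, Peng and Zhou \cite{HLPZ} on solutions near vacuum.

\medskip
\noindent{\bf Organization of the paper.} Section 2 contains the estimates on collisions. Local solutions are constructed in Section 3 and continued to all times in Section 4.

\medskip
\noindent{\bf Notations.} Constants $C$, and those implied by $\lesssim$ and $\approx$, depend only on $\beta$ and the constants in {\bf H)}, among which we count $\int_{\mathbb{S}^2}\sigma_0\,d\omega$. Further dependence is shown by subscripts. The Lebesgue measure of a set $E$ is $|E|$. We abbreviate $w=w_\beta$ and
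\[
I[\Phi](p)=\int_{\R^3\times\mathbb{S}^2}B\sqrt{J(q)}\,\Phi(q,p',q')\,d\omega dq .
\]

\section{Preliminaries}

We take from the literature only the standard center-of-momentum reduction \cite{dG,St2}: for $\Phi=\Phi(q,p',q')\ge0$,
\[
\int B\,\Phi\,d\omega dq=\frac1{p_0}\int s\,\sigma(g,\theta)\,\delta^{(4)}\,\Phi\,\frac{dq}{q_0}\frac{dp'}{p_0'}\frac{dq'}{q_0'},
\]
where $\delta^{(4)}=\delta(p_0+q_0-p_0'-q_0')\,\delta(p+q-p'-q')$. The right side displays two symmetries.

First, the measure $B\,d\omega dqdp$ is invariant under each of the exchanges
\begin{equation}\label{sym}
(p,q)\leftrightarrow(p',q'),\qquad (p,p')\leftrightarrow(q,q').
\end{equation}

Second, $p_0B\,d\omega dq$ is Lorentz covariant, because Lorentz transformations preserve $dq/q_0$. Let $\mu$ be this measure for $p=0$, with the variables $(q,p',q')$ renamed $(k,k',k'')$. Let $\Lambda_p$ be the boost taking $0$ to $p$:
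\[
\Lambda_pk=k+\Big(k_0+\frac{p\cdot k}{1+p_0}\Big)p,\qquad (\Lambda_pk)_0=p_0k_0+p\cdot k\ge\frac{k_0}{2p_0}.
\]
Then $\mu$ is invariant under rotations, and
\begin{equation}\label{boost}
I[\Phi](p)=\frac1{p_0}\int\sqrt{J(\Lambda_pk)}\;\Phi(\Lambda_pk,\Lambda_pk',\Lambda_pk'')\,d\mu .
\end{equation}

Put $r=a$ for hard potentials and $r=-b$ for soft potentials. Put also $\alpha=\max\{b-1,0\}<3$ and $\kappa=1+\frac\gamma2$. The bound $\sigma_0\lesssim\sin^\gamma\theta$ persists when $\gamma$ is lowered. Since $\beta>\frac a2$, we may therefore assume that
\begin{equation}\label{kappa}
0<\kappa<\beta\quad\text{and}\quad\kappa\ge\tfrac a2 .
\end{equation}

\begin{lemma}\label{basic}
We have $\nu(p)\approx p_0^{r/2}$ and
\begin{gather}
B\le C\nu(p)\,q_0^{C}\,(1+|p-q|^{-\alpha})\sin^\gamma\theta,\label{B}\\
\min\{p_0',q_0'\}\ge\frac{p_0\sin^2\theta}{16\,q_0^2}.\label{fast}
\end{gather}
In particular $I[1]\lesssim\nu\lesssim w$.
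\end{lemma}

\noindent{\bf Proof.} From $1+|p||q|\le p_0q_0$ and $q_0-|q|\ge\frac1{2q_0}$ we get
\begin{equation}\label{s}
p_0/q_0\le s\le4p_0q_0 .
\end{equation}
By \eqref{s}, applied to $(q,q')$ and to $(p,q)$, and by \eqref{angle},
\[
4q_0q_0'\ge s(q,q')=4+g^2\sin^2\tfrac\theta2\ge s\sin^2\tfrac\theta2\ge\frac{p_0\sin^2\theta}{4q_0}.
\]
The same holds for $p'$, with $\cos\frac\theta2$ in place of $\sin\frac\theta2$. This proves \eqref{fast}.

Next, as in \cite{GS},
\[
g^2=2\,\frac{|p-q|^2+|p\times q|^2}{p_0q_0+p\cdot q+1}\ge\frac{|p-q|^2}{p_0q_0}.
\]
Since $p_0\le q_0(1+|p-q|)$, the ratio $z=g/\sqrt s$ satisfies
\[
1\le z^{-1}\le2q_0^2\,(1+|p-q|^{-1}).
\]
In both cases {\bf H)} implies $z^{1+r}s^{r/2}\sigma_0\lesssim\sigma\lesssim z^{-b}s^{r/2}\sigma_0$, and $B=\frac{s}{2p_0q_0}z\sigma$. Together with \eqref{s}, this gives \eqref{B} with $p_0^{r/2}$ in place of $\nu(p)$. Hence $\nu\lesssim p_0^{r/2}$. On the set $\{|q|\le2,\ |q-p|\ge1\}$, whose measure is bounded below, we have $z\approx1$ and $s\approx p_0$, and so $B\gtrsim p_0^{r/2}\sigma_0$. Hence $\nu\gtrsim p_0^{r/2}$. \hfill$\Box$

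\medskip
The next two lemmas are the two facts announced in the introduction.

\begin{lemma}\label{large}
For all $p$,
\[
\int BJ(q)^{\frac14}\Big[\frac1{w(p')}+\frac1{w(q')}\Big]d\omega dq\lesssim\nu(p)\,p_0^{-\kappa}\lesssim1 .
\]
\end{lemma}

\noindent{\bf Proof.} By \eqref{fast}, the bracket is at most $2(4q_0)^{2\beta}\min\{1,(p_0\sin^2\theta)^{-\beta}\}$. Using \eqref{B} and $\alpha<3$, we bound the integral by
\[
C\nu(p)\int_0^\infty\theta^{2\kappa-1}\min\{1,(p_0\theta^2)^{-\beta}\}\,d\theta\le C\nu(p)\,p_0^{-\kappa}.
\]
The last integral converges because $0<\kappa<\beta$. Finally, $\nu p_0^{-\kappa}$ is bounded because $\kappa\ge\frac r2$. \hfill$\Box$

\begin{lemma}\label{ac}
Fix $N\ge1$. For Borel sets $E\subset\R^3$, as $|E|\to0$,
\[
\sup_{p}\frac{I[\one_E(q)]}{\nu(p)}+\sup_{p_0\le N}\frac{I[\one_E(p')+\one_E(q')]}{\nu(p)}\longrightarrow0 .
\]
The rate depends only on $N$, $\beta$ and the constants in {\bf H)}.
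\end{lemma}

\noindent{\bf Proof.} By \eqref{B}, the first supremum is at most $C(|E|+|E|^{1-\alpha/3})$.

In the second, $\nu$ is bounded below. In the numerator we may replace $\sigma$ by $g^{-b}\sin^\gamma\theta$ or $(g^a+g^{-b})\sin^\gamma\theta$, which accounts for the assertion on the rate. For $p_0\le N$, formula \eqref{boost} bounds the numerator by $\mu_N(\Lambda_p^{-1}E)$, where
\[
\mu_N(A):=\int e^{-\frac{k_0}{4N}}\,[\one_A(k')+\one_A(k'')]\,d\mu .
\]
The measure $\mu_N$ is finite by \eqref{B}, and $\int_{\Lambda_p^{-1}E}dk/k_0=\int_Edk/k_0\le|E|$. It is therefore enough to show that $\mu_N$ is absolutely continuous.

Since $g(0,k)^2=2(k_0-1)$, the identities \eqref{angle} at $p=0$ read
\[
k_0'-1=(k_0-1)\frac{1-\cos\theta}2,\qquad k_0''-1=(k_0-1)\frac{1+\cos\theta}2 .
\]
Thus, for fixed $k\ne0$, each of $k_0'$ and $k_0''$ is uniformly distributed on $[1,k_0]$ under $d\omega$. As $\mu$ has a density with respect to $d\omega dk$, the radial distribution of $\mu_N$ is absolutely continuous. Moreover $\mu_N$ is invariant under rotations. A Lebesgue null set $A$ meets almost every sphere centered at $0$ in a set of zero area, so averaging over rotations gives $\mu_N(A)=0$. \hfill$\Box$

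\begin{remark}\label{cont}
By Lemma \ref{ac}, changing $f$ on a null set of momenta does not affect the collision integrals. Also, if $\Phi$ is a bounded continuous function of $(t,x,q,p',q')$, then $I[\Phi]$ is continuous in $(t,x,p)$. This follows from \eqref{boost} by dominated convergence, with majorant $\|\Phi\|_{L^\infty}e^{-k_0/(4N)}$ for $p_0\leq N$.
\end{remark}

We now separate the loss term. Using $J(p')J(q')=J(p)J(q)$, we find
\begin{equation}\label{split}
S(f)=G(f)-f\,I[f(q)],\qquad \sqrt J\,G(f)=Q_+(F,F)-\nu_fJ,
\end{equation}
where
\begin{align*}
G(f)&:=I\big[\sqrt{J(q')}f(p')+\sqrt{J(p')}f(q')+f(p')f(q')\big]-\sqrt{J(p)}\,I[f(q)],\\
\nu_f&:=\nu+I[f(q)]=\int BF(q)\,d\omega dq .
\end{align*}

\begin{lemma}\label{G}
Let $R\ge1$, and let $f,\tilde f$ be functions of $p$ with $|wf|,|w\tilde f|\le R$. Then
\begin{gather}
w|G(f)|\lesssim R^2\,\nu\,p_0^{-\kappa}\lesssim R^2,\label{G1}\\
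|G(f)-G(\tilde f)|+\frac Rw\,|\nu_f-\nu_{\tilde f}|\lesssim R\,\|f-\tilde f\|_{L^\infty_p},\label{G2}\\
\int J^{\frac14}|G(f)|\,dp\lesssim R\int J^{\frac14}|f|\,dp.\label{G3}
\end{gather}
\end{lemma}

\noindent{\bf Proof.} Since $p_0\le p_0'+q_0'$,
\[
\frac{w(p)}{w(p')w(q')}\le2^\beta\Big[\frac1{w(p')}+\frac1{w(q')}\Big].
\]
As $\sqrt J\lesssim w^{-1}$ and $I[1]\lesssim\nu$, Lemma \ref{large} gives \eqref{G1}. The left side of \eqref{G2} is at most
\[
CR\,\|f-\tilde f\|_{L^\infty_p}\Big(I\Big[\frac1{w(p')}+\frac1{w(q')}\Big]+\frac\nu w\Big),
\]
so \eqref{G2} follows from the same lemma.

For \eqref{G3} we start from $|G(f)|\lesssim R\,I[|f(p')|+|f(q')|]+\sqrt J\,I[|f(q)|]$. By \eqref{sym} and $J(p')J(q')=J(p)J(q)$,
\begin{multline*}
\int J^{\frac14}\,I[|f(p')|+|f(q')|]\,dp\\
=\int J(p)^{\frac14}|f(p)|\int BJ(q)^{\frac14}\big[J(q')^{\frac14}+J(p')^{\frac14}\big]d\omega dq\,dp,
\end{multline*}
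and the inner integral is bounded by Lemma \ref{large}. Similarly, exchanging $p$ and $q$ gives $\int J^{3/4}I[|f(q)|]\,dp\lesssim\int\nu\sqrt J|f|\,dp\lesssim\int J^{1/4}|f|\,dp$. \hfill$\Box$

\medskip
The entropy enters through the following variant of an estimate of Guo \cite{Guo}.

\begin{lemma}\label{cheb}
For $F=F(x,p)\ge0$ and $\delta>0$,
\[
\Big|\Big\{x\in\Omega:\int|F-J|\,dp>\delta\Big\}\Big|\le C_\delta\,\E(F).
\]
\end{lemma}

\noindent{\bf Proof.} The function $\Psi\geq0$ is convex and vanishes only at $1$. Hence for each $\lambda>0$ we have $|u-1|\le\lambda+C_\lambda\Psi(u)$ on $[0,\infty)$. Choose $\lambda$ with $\lambda\int J\,dp=\delta/2$. On the set in question, $C_\lambda\int J\Psi(F/J)\,dp\ge\delta/2$. Now integrate in $x$. \hfill$\Box$

\section{Local Existence Result}

We work with Borel functions that are defined at every point. After setting $f_0=0$ on a null set, we may assume that the inequalities $F_0\ge0$, $|wf_0|\le\|wf_0\|_{L^\infty}$ and $|f_0(x,p)|\le\|f_0(x,\cdot)\|_{L^\infty_p}$ hold everywhere. A continuous $f_0$ needs no modification. The solution constructed below satisfies \eqref{mild} and its bounds at every point.

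\begin{theorem}[Local Existence]\label{local}
Assume {\bf H)} and $\beta>\frac a2$. There is $c>0$, depending only on $\beta$ and the constants in {\bf H)}, with the following property. If $A\ge1$, $F_0\ge0$, $|wf_0|\le A$ and $J^{1/4}f_0\in L^1(\Omega\times\R^3)$, then \eqref{eq} has a unique mild solution on $[0,c/A]$. It satisfies \eqref{cons}, \eqref{ent} and
\begin{equation}\label{X}
F\ge0,\qquad|wf|\le2A,\qquad\sup_t\|J^{\frac14}f(t)\|_{L^1}\le2\|J^{\frac14}f_0\|_{L^1}.
\end{equation}
It is continuous if $f_0$ is.
\end{theorem}

\noindent{\bf Proof.} {\it Step 1. Existence and continuity.} Let $X$ be the set of Borel functions $f$ on $[0,c/A]\times\Omega\times\R^3$ that satisfy \eqref{X}. It contains $0$, and by Fatou's lemma it is complete for the unweighted supremum norm. For $f\in X$ define $h=\mathcal Tf$ by solving, along each characteristic,
\begin{equation}\label{T}
(\partial_t+\hat p\cdot\nabla_x+\nu_f)\,h=G(f),\qquad h|_{t=0}=f_0 .
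\end{equation}
By \eqref{split}, a fixed point of $\mathcal T$ is a mild solution.

Also by \eqref{split}, $(\partial_t+\hat p\cdot\nabla_x+\nu_f)(J+\sqrt Jh)=Q_+(F,F)\ge0$, so $J+\sqrt Jh\ge0$. Since $\nu_f\ge0$, the estimates \eqref{G1} and \eqref{G3} give
\[
|wh(t)|\le(1+CAt)A,\qquad\|J^{\frac14}h(t)\|_{L^1}\le(1+CAt)\|J^{\frac14}f_0\|_{L^1}.
\]
So $\mathcal T$ maps $X$ into itself if $c$ is small. For $\tilde f\in X$ and $\tilde h=\mathcal T\tilde f$ we have
\[
(\partial_t+\hat p\cdot\nabla_x+\nu_f)(h-\tilde h)=G(f)-G(\tilde f)-(\nu_f-\nu_{\tilde f})\tilde h ,
\]
and \eqref{G2} yields
\begin{equation}\label{diff}
\sup_{x,p}|(h-\tilde h)(t)|\le CA\int_0^t\sup_{x,p}|(f-\tilde f)(\tau)|\,d\tau .
\end{equation}
Thus $\mathcal T$ is a contraction for small $c$, and it has a fixed point $f$. If $f_0$ is continuous, then by Remark \ref{cont} so are the iterates $\mathcal T^n0$, and hence so is their uniform limit $f$.

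\smallskip
{\it Step 2. Uniqueness.} The proof of \eqref{diff} used the sign of $\nu_f$ but not that of $\nu_{\tilde f}$. It therefore applies to $h=f$ and any other mild solution $\tilde h=\tilde f$, with essential suprema and a constant depending on $\|w\tilde f\|_{L^\infty}$. Gronwall's inequality gives $\tilde f=f$ almost everywhere.

\smallskip
{\it Step 3. Conservation laws.} We have $|Q(F,F)|\le\sqrt J\,(|G(f)|+CA\nu|f|)$. By \eqref{G3} and \eqref{X}, $p_0Q(F,F)$ is integrable in $(t,x,p)$. Moreover $F\le CA\sqrt J$. So at each $(t,x)$, and for any $\varphi$ with $\varphi/p_0$ bounded, \eqref{sym} gives
\begin{equation}\label{weak}
\int Q(F,F)\varphi\,dp=\frac12\int BF(p)F(q)\,[\varphi(p')+\varphi(q')-\varphi(p)-\varphi(q)]\,d\omega dqdp,
\end{equation}
and all integrals converge absolutely. The right side vanishes for $\varphi=1,p,p_0$. Integrating the equation for $F-J$ along characteristics, and then against $\varphi\,dpdx$, we obtain \eqref{cons}.

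\smallskip
{\it Step 4. Entropy inequality.} As $F$ may vanish, we truncate the logarithm. For $0<\ve<1$ put
\[
u=F/J,\qquad u_\ve=\max\{u,\ve\},\qquad\Psi_\ve(u)=\int_1^u\ln\max\{y,\ve\}\,dy .
\]
Then $0\le\Psi_\ve\uparrow\Psi$ as $\ve\downarrow0$, and $|\ln u_\ve|\le C_{\ve,A}\,p_0$. The chain rule along characteristics gives
\begin{equation}\label{chain}
\int J\Psi_\ve(u(t))\,dpdx\le\E(F_0)+\int_0^t\!\!\int Q(F,F)\ln u_\ve\,dpdxd\tau .
\end{equation}
Let $Y=u(p)u(q)$, $Y_\ve=u_\ve(p)u_\ve(q)$ and $Y_\ve'=u_\ve(p')u_\ve(q')$. From $\ln y\le y-1$ and $Y\le Y_\ve$ we get $Y\ln(Y_\ve'/Y_\ve)\le Y_\ve'-Y$. By \eqref{weak} and \eqref{sym},
\begin{align*}
\int Q(F,F)\ln u_\ve\,dp&\le\frac12\int BJ(p)J(q)\,(Y_\ve-Y)\,d\omega dqdp\\
&\le\int BJ(p)J(q)\,(u_\ve-u)(p)\,u_\ve(q)\,d\omega dqdp\\
&\le CA\,\ve\int\nu\,|F-J|\,dp .
\end{align*}
The last line uses $u_\ve-u\le\ve|u-1|$ and $Ju_\ve\le CA\sqrt J$. By \eqref{X}, the last term of \eqref{chain} is therefore bounded above by $\ve$ times a constant independent of $\ve$. Monotone convergence gives \eqref{ent}. \hfill$\Box$

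\section{Global Estimates}

\subsection{Weighted $L^\infty$-Estimates}

The following lemma concerns functions of $p$ alone.

\begin{lemma}\label{key}
Let $R\ge1$. If $|wf|\le R$, then $w|S(f)|\le CR^2\nu$. Moreover, for every $\eta>0$ there is $\delta=\delta(\eta,R)>0$ such that
\[
|wf|\le R\ \text{ and }\ \int\sqrt J\,|f|\,dp\le\delta\quad\Longrightarrow\quad w|S(f)|\le\eta\,\nu\ \text{ on }\R^3 .
\]
\end{lemma}

\noindent{\bf Proof.} By \eqref{split}, $w|S(f)|\le w|G(f)|+R\,I[|f(q)|]$, so the first claim follows from \eqref{G1}. The factor $p_0^{-\kappa}$ in \eqref{G1} also provides $N=N(\eta,R)$ such that $w|G(f)|\le\frac\eta3\nu$ for $p_0>N$. For $p_0\le N$ we use the definition of $G$ and the bound $w\le N^\beta$. Altogether,
\[
w|S(f)|\le\frac\eta3\,\nu+C_NR\;I\Big[|f(q)|+\one_{\{p_0\le N\}}\big(|f(p')|+|f(q')|\big)\Big].
\]
Insert $|f|\le\lambda+R\one_E$, where $E=\{|f|>\lambda\}$. Since $I[1]\lesssim\nu$, we can fix $\lambda=\lambda(\eta,R)>0$ so that the constant $\lambda$ contributes at most $\frac\eta3\nu$. The set $E$ lies in the bounded set $\{w<R/\lambda\}$, on which $\sqrt J$ is bounded below, so $|E|\le C_{\lambda,R}\,\delta$. By Lemma \ref{ac}, the term $R\one_E$ contributes at most $\frac\eta3\nu$ if $\delta$ is small. \hfill$\Box$

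\subsection{$L^\infty_xL^1_p$-Estimates}

Define
\[
\rho(t,x)=\int|F-J|\,dp=\int\sqrt J\,|f|\,dp .
\]

\begin{lemma}\label{avg}
Let $R\ge1$. Suppose that $F\ge0$, $|wf|\le R$, \eqref{ent} and \eqref{mild} hold everywhere for $0\le t\le T$. Then for all $\eta>0$, $0<t\le T$ and $x\in\Omega$,
\begin{equation}\label{rho}
\rho(t,x)\le C(1+t^{-3})\|f_0\|_{L^1_xL^\infty_p}+C\eta+C_{\eta,R}\,\E(F_0)^{\frac13},
\end{equation}
with constants independent of $T$.
\end{lemma}

\noindent{\bf Proof.} Since $d\hat p=p_0^{-5}dp$, every $\phi\ge0$ on $\Omega$ satisfies the usual dispersion estimate
\begin{equation}\label{disp}
\int\phi(x-\hat p\tau)\,\frac{dp}{p_0^5}=\tau^{-3}\int_{|y|<\tau}\phi(x-y)\,dy\le C(1+\tau^{-3})\|\phi\|_{L^1(\Omega)} .
\end{equation}
On the torus we have used that a ball of radius $\tau$ meets at most $C(1+\tau^3)$ period cells.

Let $\chi(t,\cdot)$ be the indicator function of the set $\{x:\rho(t,x)>\delta(\eta,R)\}$. Lemma \ref{key}, Lemma \ref{cheb} and \eqref{ent} give
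\[
|S(f)|\le\nu\,(\eta+CR^2\chi),\qquad\|\chi(t)\|_{L^1(\Omega)}\le m:=C_{\eta,R}\,\E(F_0).
\]
We insert the first bound into \eqref{mild} and integrate against $\sqrt J\,dp$. By \eqref{disp}, the initial datum gives the first term of \eqref{rho}. Since $\int_0^\infty\nu e^{-\nu\tau}d\tau=1$, the term $\nu\eta$ gives $C\eta$. For the remaining term, note that
\[
(1+\tau^2)\sqrt J\,\nu e^{-\nu\tau}\le\sqrt J\,(\nu+\nu^{-1})\le Cp_0^{-5}.
\]
By $\chi\le1$ and \eqref{disp}, this term is at most
\[
CR^2\int_0^\infty\min\{1,(1+\tau^{-3})m\}\,\frac{d\tau}{1+\tau^2}\le CR^2m^{\frac13}.
\]
The last inequality is clear for $m\geq1$, and for $m<1$ it follows by splitting the integral at $\tau=m^{1/3}$. \hfill$\Box$

\subsection{Proof of Theorem \ref{main}}

Put $R=4\bar M$ and $t_1=c/(2\bar M)$, with $c$ from Theorem \ref{local}. Let $\delta_1=\delta(1,R)$ be given by Lemma \ref{key}. Choose first $\eta$ and then $\epsilon_0$ so small that, under \eqref{small}, the right side of \eqref{rho} is at most $\delta_1$ for all $t\ge t_1$.

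We show by induction on $n\geq1$ that there is a solution on $[0,nt_1]$ which satisfies $F\ge0$, $J^{1/4}f(t)\in L^1$, \eqref{cons}, \eqref{ent} and $|wf|\le2\bar M$. For $n=1$ this is Theorem \ref{local} with $A=\bar M$, because \eqref{small} implies $J^{1/4}f_0\in L^1$.

Suppose the claim holds for $n$. Theorem \ref{local}, applied at time $nt_1$ with $A=2\bar M$, extends the solution to $[0,(n+1)t_1]$. The extension has all the required properties, except that so far we only know $|wf|\le R$. Lemma \ref{avg} shows that $\rho\le\delta_1$ on $[t_1,(n+1)t_1]\times\Omega$. By Lemma \ref{key}, $w|S(f)|\le\nu$ there. The mild form, started at time $t_1$, now gives
\[
|wf(t,x,p)|\le2\bar Me^{-\nu(t-t_1)}+1-e^{-\nu(t-t_1)}\le2\bar M,\qquad t_1\le t\le(n+1)t_1 .
\]
This completes the induction and proves \eqref{bound}. If $f_0$ is continuous, each extension is continuous by Theorem \ref{local}. Finally, Step 2 of the proof of that theorem applies on every bounded time interval and gives uniqueness. \hfill$\Box$

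\begin{thebibliography}{99}

\bibitem{Bi} K. Bichteler, On the Cauchy problem of the relativistic Boltzmann equation, {\it Comm. Math. Phys.} 4 (1967), 352--364.

\bibitem{dG} S. R. de Groot, W. A. van Leeuwen and Ch. G. van Weert, {\it Relativistic Kinetic Theory}, North-Holland, Amsterdam, 1980.

\bibitem{DHWY} R. Duan, F. Huang, Y. Wang and T. Yang, Global well-posedness of the Boltzmann equation with large amplitude initial data, {\it Arch. Ration. Mech. Anal.} 225 (2017), 375--424.

\bibitem{DE1} M. Dudy\'nski and M. L. Ekiel-Je\.zewska, On the linearized relativistic Boltzmann equation. I. Existence of solutions, {\it Comm. Math. Phys.} 115 (1988), 607--629.

\bibitem{DE2} M. Dudy\'nski and M. L. Ekiel-Je\.zewska, Global existence proof for relativistic Boltzmann equation, {\it J. Stat. Phys.} 66 (1992), 991--1001.

\bibitem{GS} R. T. Glassey and W. A. Strauss, Asymptotic stability of the relativistic Maxwellian, {\it Publ. Res. Inst. Math. Sci.} 29 (1993), 301--347.

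\bibitem{Guo} Y. Guo, Bounded solutions for the Boltzmann equation, {\it Quart. Appl. Math.} 68 (2010), 143--148.

\bibitem{HLPZ} X. Hu, S. Liu, H. Peng and Y. Zhou, Relativistic collision geometry and global near-vacuum solutions at critical transverse regularity, arXiv:2610.40322.

\bibitem{Ni} K. Nishimura, The hard potential relativistic Boltzmann equation in the whole space, arXiv:1803.09863.

\bibitem{St1} R. M. Strain, Asymptotic stability of the relativistic Boltzmann equation for the soft potentials, {\it Comm. Math. Phys.} 300 (2010), 529--597.

\bibitem{St2} R. M. Strain, Coordinates in the relativistic Boltzmann theory, {\it Kinet. Relat. Models} 4 (2011), 345--359.

\bibitem{Vi} I. Vidav, Spectra of perturbed semigroups with applications to transport theory, {\it J. Math. Anal. Appl.} 30 (1970), 264--279.

\bibitem{Wang} Y. Wang, Global well-posedness of the relativistic Boltzmann equation, arXiv:1604.02516.

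\end{thebibliography}

\end{document}
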